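\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\th{\vartheta}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On short intervals in the ``factorisatio numerorum'' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $m(n,k)$ the number of ordered factorizations of $n$ into $k$ factors
exceeding $1$, and by $f(n)$ the number of all unordered factorizations. We show
that the asymptotic formulas for their sums over $x<n\le x+h$ stay valid until
$h$ drops to the maximal order of the function. If
$k=\lfloor(\log x)^\alpha\rfloor$ with $17/30\le\alpha<1$, the formula for
$m(n,k)$, and that for the divisor function $d_k(n)$, holds for
$h\ge x^{\alpha+\eps}$. Oppenheim's formula for $f(n)$ holds for
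$$
h\ge x\exp\left(-(1-\eps)\frac{\log x\,\log\log\log x}{\log\log x}\right).
$$
Both statements become false when $\eps$ is replaced by $-\eps$. We obtain
sharp results for arithmetic progressions as well. The proofs use the recently
established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\section{Introduction}

Write $m(n,k)$ for the number of ways to express $n$ as an ordered product of $k$
integers larger than $1$, and put $m(n)=\sum_k m(n,k)$. Admitting factors equal to $1$
turns $m(n,k)$ into the divisor function $d_k(n)$. Ignoring the order of the factors turns $m(n)$ into
Oppenheim's function $f(n)$, where $f(1)=1$. Thus $f(30)=5$, because of $30$,
$2\cdot15$, $3\cdot10$, $5\cdot6$ and $2\cdot3\cdot5$, while $m(30,1)=1$ and
$m(30,2)=m(30,3)=6$. The average orders are classical. Kalm\'ar \cite{Kal} proved
that $\sum_{n\le x}m(n)\sim cx^\rho$, where $\zeta(\rho)=2$ and $\rho>1$. Oppenheim
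\cite{Opp} and Szekeres and Tur\'an \cite{ST} proved that
\begin{equation}\label{opp}
\frac1x\sum_{n\le x}f(n)\sim\frac{e^{2\sqrt{\log x}}}{2\sqrt\pi\,(\log x)^{3/4}}.
\end{equation}

\medskip

Individual values can be far larger than the average. Klazar and Luca
\cite{KL} showed that the maximal order of $m(n)$ is
$n^\rho\exp(-(\log n)^{1/\rho+o(1)})$, and Del\'eglise, Hernane and Nicolas
\cite{DHN} refined this. Canfield, Erd\H os and Pomerance \cite{CEP} found that the
maximal order of $f(n)$ is
$$
n\exp\left(-(1+o(1))\frac{\log n\,\log_3n}{\log_2n}\right),
$$
where $\log_j$ is the $j$-fold iterated logarithm. For
$k=\lfloor(\log x)^\alpha\rfloor$ with $0<\alpha<1$, the function $d_k(n)$ has mean
$x^{o(1)}$ and maximum $x^{\alpha+o(1)}$ on $n\le x$ (see Norton \cite{Nor} for such bounds).

Average order and maximal order are the two ends of one question: how short can
an interval be if the mean value formula is to hold in it? A single large value
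destroys the formula once the interval is short enough, and one would like to know
whether anything else does. To our knowledge, the earlier results on $f$ and on
$d_k$ with such large $k$ are far from this limit (see Section 5). The classical
estimates for $\zeta(s)$ lead only to intervals of length $x\exp(-(\log x)^c)$ with $c<1$.

\medskip

We show that the large values are the only obstruction. Let
$k=\lfloor(\log x)^\alpha\rfloor$ with $17/30\le\alpha<1$. We prove that
$$
\sum_{x<n\le x+h}m(n,k)\sim\int_x^{x+h}\Res_{s=1}\big((\zeta(s)-1)^ku^{s-1}\big)\,du
\qquad(x^{\alpha+\eps}\le h\le x),
$$
with a power saving, and similarly for $d_k(n)$ (Theorem~\ref{ordered}).
The theorem allows $k$ to be as large as $\log x/(\log_2x)^C$. We prove also that
$$
\sum_{x<n\le x+h}f(n)\sim\frac{h\,e^{2\sqrt{\log x}}}{2\sqrt\pi\,(\log x)^{3/4}}
\qquad\left(x\exp\Big(-(1-\eps)\frac{\log x\,\log_3x}{\log_2x}\Big)\le h\le x\right),
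$$
with a more precise range given in Theorem~\ref{unordered}. Both ranges are best
possible (Theorem~\ref{sharp}). The theorems hold in each reduced residue class
modulo $q$ with $h/q$ in place of $h$, and with $7/12$ in place of $17/30$. In particular, for
$7/12\le\alpha<1$ the exponent of distribution of $d_k$ in arithmetic progressions
is exactly $1-\alpha$.

All our asymptotic formulas depend on the zero-free half-plane $\sigma>7/8$
proved in the recent preprint \cite{OAI}. They do not come from pointwise bounds
alone, since even under the Riemann Hypothesis the known pointwise bounds give only half of the
above ranges for $\log(x/h)$. Instead, we choose the contour separately on each unit
interval of heights. Suppose that the maximal order is about $x^{1-\eta_0}$ and
that $Q$ intervals are involved. It turns out that we can reach the line
$\sigma=1-\eta$ on all but about $Q^{\eta/\eta_0}$ of them, and reaching this
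line gains a factor $x^{-\eta}$. The gain beats the loss, for all $\eta$ at once,
exactly when $Q<x^{\eta_0}$. Contours of this kind go back to Hooley, Huxley and
Ramachandra \cite{Ram}. The way we count the exceptional intervals descends from
Linnik \cite{Lin} and from Granville and Soundararajan \cite{GS}.

\medskip

Section 2 collects the results we quote and some estimates for sums over primes.
The asymptotic formulas are proved in Section 3, and the sharpness of their
ranges in Section 4. Section 5 discusses earlier work, gives an error term for
(\ref{opp}), and describes what remains open. In particular, our method does not
cover Kalm\'ar's function $m(n)$ itself.

\section{Preliminaries and auxiliary results}

The letter $p$ denotes a prime, and $s=\sigma+it$. We write $\LL=\log x$ and assume that $x$ is large
in terms of the parameters $\eps$ and $\delta$, on which implied constants may
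depend. Characters $\chi$ are taken modulo $q\le x$, and $\chi_0$ is the principal one.

Let $g(n)$ be one of the functions $d_k(n)$, $m(n,k)$, $f(n)$. The series
$F(s,\chi)=\sum_n g(n)\chi(n)n^{-s}$ equals, respectively,
$$
L(s,\chi)^k,\qquad (L(s,\chi)-1)^k,\qquad
\exp\bigg(\sum_{r\ge1}\frac{L(rs,\chi^r)-1}{r}\bigg).
$$
It is holomorphic for $\sigma>1/2$, except at $s=1$ when $\chi=\chi_0$. Put
$\Phi(v)=(1+v)^k$ in the first two cases and $\Phi(v)=e^v$ in the third. Then, with
an absolute constant,
\begin{equation}\label{Phi}
F(s,\chi)\ll\Phi(|L(s,\chi)|)\qquad(\sigma\ge17/30).
\end{equation}
For $(a,q)=1$ we define the expected density and the error term by
\begin{gather*}
M_g(u;q)=\Res_{s=1}\big(F(s,\chi_0)u^{s-1}\big),\\
\Delta_g(x,h;q,a)=\sum_{\substack{x<n\le x+h\\ n\equiv a\ (\mathrm{mod}\ q)}}g(n)
-\frac1{\varphi(q)}\int_x^{x+h}M_g(u;q)\,du .
\end{gather*}

We quote two results on zeros. The first is the main theorem of \cite{OAI}. Any
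fixed abscissa smaller than $1$ would serve in place of $7/8$, after a change of
our numerical constants.

\begin{lemma}\label{qrh}
No Dirichlet $L$-function, including $\zeta(s)$, vanishes for $\sigma>7/8$.
\end{lemma}

Let $N_q(\sigma,T)$ count the zeros of $\prod_\chi L(s,\chi)$ with real part at
least $\sigma$ and imaginary part in $[-T,T]$. Put $A=30/13$ if $q=1$ and $A=12/5$
if $q>1$. The next estimate is due to Guth and Maynard \cite{GM} for $q=1$, and to
Huxley \cite{Hux} in general (see also Jutila \cite{Jut}).

\begin{lemma}\label{density}
For $\delta>0$, $1/2\le\sigma\le1$ and $T\ge2$ we have
$N_q(\sigma,T)\ll(qT)^{A(1-\sigma)+\delta}$.
\end{lemma}

We shall often use the increasing function
$$
I(\xi)=\int_0^\xi\frac{e^v-1}{v}\,dv .
$$
It satisfies $I(\xi)\le e^\xi$, and $I(\xi)\sim I'(\xi)\sim e^\xi/\xi$ as $\xi\to\infty$.

\begin{lemma}\label{primes}
For $0<\eta\le1/2$ and $y\ge3$,
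\begin{align}
\sum_{p\le y}p^{\eta-1}&=\log_2y+I(\eta\log y)+O(1+y^\eta/\log y),\label{small}\\
\sum_{p\mid q}p^{\eta-1}&\le\log_3x+I(\eta\log_2x)+O(1+\LL^\eta/\log_2x).\label{divq}
\end{align}
\end{lemma}

\begin{proof}
The function $G(u)=(u^\eta-1)/\log u$ is positive and increasing for $u>1$. Partial summation
with $\sum_{p\le u}(\log p)/p=\log u+O(1)$ gives
$$
\sum_{p\le y}\frac{p^\eta-1}{p}=\int_1^yG(u)\frac{du}{u}+O(G(y))=I(\eta\log y)+O(y^\eta/\log y).
$$
Adding $\sum_{p\le y}1/p$ we get (\ref{small}). For (\ref{divq}), take $y=\LL$ and
note that $q$ has at most $\LL/\log_2x$ prime factors larger than $\LL$.
\end{proof}

\begin{lemma}\label{mainterm}
For $x/2\le u\le3x$ we have $M_g(u;q)\ll\Phi(\LL^{2/3})e^{2\sqrt\LL}$. Moreover, as $u\to\infty$,
$$
M_f(u;1)=\frac{e^{2\sqrt{\log u}}}{2\sqrt\pi\,(\log u)^{3/4}}
\left(1+O\Big(\frac1{\sqrt{\log u}}\Big)\right).
$$
\end{lemma}

\begin{proof}
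On the circle $|s-1|=\LL^{-1/2}$, (\ref{divq}) gives
$L(s,\chi_0)\ll\LL^{1/2}\log_2x$, and $|u^{s-1}|\le e^{2\sqrt\LL}$. The first claim
follows from (\ref{Phi}).

For $g=f$ and $q=1$ we have $F(s,\chi_0)=H(s)e^{1/(s-1)}$ with $H$ holomorphic near
$1$. Here $H(1)=1$, because $\sum_{r\ge2}(\zeta(r)-1)/r=1-\gamma$. Integrating over
the circle of radius $r_0=(\log u)^{-1/2}$ we get
$$
M_f(u;1)=\frac{r_0}{2\pi}\int_{-\pi}^{\pi}(e^{i\theta}+O(r_0))\,e^{(2/r_0)\cos\theta}\,d\theta,
$$
and Laplace's method finishes the proof.
\end{proof}

The last two lemmas approximate $\log L(s,\chi)$ by a short sum over primes and
show that the pieces of this sum are rarely large. By the \emph{cell}
$(\chi,\ell)$, where $\ell$ is an integer, we mean the closed strip
$\ell\le t\le\ell+1$ together with the character $\chi$.

\begin{lemma}\label{approx}
Let $0<\delta\le1/16$, $Y=\LL^{2/\delta}$, $0<\eta\le13/30$ and $|\ell|\le x$.
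Suppose that $L(s,\chi)$ has no zero and no pole in the region
$\sigma\ge1-\eta-\delta$, $|t-\ell|\le\LL$. Then at all points of the cell
$(\chi,\ell)$ with $1-\eta\le\sigma\le2$,
$$
\log L(s,\chi)=\sum_{p\le Y\LL}\frac{e^{-p/Y}\chi(p)}{p^s}+O(1).
$$
\end{lemma}

\begin{proof}
Note that $1-\eta-\delta>1/2$. For $|t'-\ell|\le\LL-3$, the disc with center $2+it'$
and radius $1+\eta+\delta$ lies in the given region, and on it
$L(s,\chi)\ll q(|t|+2)$. The Borel--Carath\'eodory theorem therefore gives
$\log L(s,\chi)\ll\LL$ for $\sigma\ge1-\eta-\delta/2$ and $|t-\ell|\le\LL-3$. In the identity
$$
\sum_{n\ge2}\frac{\Lambda(n)\chi(n)}{n^s\log n}e^{-n/Y}
=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\log L(s+w,\chi)\,\Gamma(w)Y^w\,dw
$$
we move the part with $|\mathrm{Im}\,w|\le\LL/2$ to the line $\mathrm{Re}\,w=-\delta/2$.
The pole at $w=0$ gives $\log L(s,\chi)$. The new vertical segment contributes
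$O(\LL Y^{-\delta/2})=O(1)$, and the remaining parts contribute $o(1)$ by the exponential decay
of $\Gamma(w)$. On the left, the higher prime powers and the primes $p>Y\LL$
contribute $O(1)$.
\end{proof}

\begin{lemma}\label{large}
Let $T$ be a positive integer and $Q=qT\le x$. Let $2\le P\le Q/2$, $0<\eta\le13/30$,
$w>0$ and $|a_p|\le1$. Let $R$ be the number of cells $(\chi,\ell)$ with $-T\le\ell<T$
that contain a point with $1-\eta\le\sigma\le2$ at which
$$
D(s,\chi)=\sum_{P<p\le2P}\frac{a_p\chi(p)}{p^s}
$$
has modulus at least $w$. Then
$$
R\ll\LL^2P\,Q^{2\eta}\left(\frac{2\LL}{w^2}\right)^j,\qquad\mbox{where }
j=\left\lfloor\frac{\log Q}{\log 2P}\right\rfloor .
$$
\end{lemma}

\begin{proof}
Write $D(s,\chi)^j=\sum_{n\le Q}b_n\chi(n)n^{-s}$. An integer is an ordered product of
$j$ primes in at most $j!$ ways, and $j\le\LL$, $P^j\le x$. Hence for
$\sigma\ge1-\eta-1/\LL$,
$$
\sum_n\frac{|b_n|^2}{n^{2\sigma}}\le j!\bigg(\sum_{P<p\le2P}p^{-2\sigma}\bigg)^j\ll(\LL P^{2\eta-1})^j .
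$$
The mean value theorem \cite[Theorem 6.4]{Mon} gives, for $T'\ge1$ and any complex $c_n$,
$$
\sum_\chi\int_{-T'}^{T'}\bigg|\sum_{n\le N}c_n\chi(n)n^{-it}\bigg|^2dt\ll(qT'+N)\sum_{n\le N}|c_n|^2 .
$$
It follows that the integral of $\sum_\chi|D(s,\chi)|^{2j}$ over the rectangle
$1-\eta-1/\LL\le\sigma\le3$, $|t|\le T+1$ is $O(Q(\LL P^{2\eta-1})^j)$.

In each of the $R$ cells choose a point where $|D|\ge w$, and draw the disc of radius
$1/\LL$ around it. By subharmonicity, the integral of $|D|^{2j}$ over this disc is at
least $\pi w^{2j}/\LL^2$. For a given $\chi$, no point lies in more than three discs. Thus
$$
Rw^{2j}\ll\LL^2Q(\LL P^{2\eta-1})^j .
$$
Finally, $(2P)^{j+1}>Q$ implies $P^{(2\eta-1)j}\le2^{j+1}PQ^{2\eta-1}$.
\end{proof}

\section{The asymptotic formulas}

Our result on ordered factorizations is the following.

\begin{theorem}\label{ordered}
For every $0<\eps<1$ there is a $c>0$ with the following property. Let
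$1\le k\le\log x/(\log_2x)^{8/\eps}$, let $g(n)$ be $m(n,k)$ or $d_k(n)$, and put
$$
\alpha=\frac{\log k}{\log_2x},\qquad\th=\min\left(1-\alpha,\frac1A\right).
$$
If $(a,q)=1$, $h\le x$ and $h/q\ge x^{1-(1-\eps)\th}$, then
$$
\Delta_g(x,h;q,a)\ll\frac hq\,x^{-c\th},
$$
and the sum in the definition of $\Delta_g$ is asymptotic to the main term, uniformly as $x\to\infty$.
\end{theorem}

For unordered factorizations, define $\xi_0=\xi_0(x)$ by $I(\xi_0)=\log_2x$, and put
$$
Z=\exp\left(\xi_0\frac{\log x}{\log_2x}\right),\qquad
E=\log x\left(\frac{\log_3x}{\log_2x}\right)^2 .
$$
We have $\xi_0\sim\log_3x$ and $e^{\xi_0}\sim\log_2x\log_3x$. In particular,
$E\sim(\log_3x/\log_2x)\log Z=o(\log Z)$.

\begin{theorem}\label{unordered}
If $(a,q)=1$, $h\le x$ and $h/q\ge xe^{50E}/Z$, then
$$
\Delta_f(x,h;q,a)\ll\frac hq\,e^{-E/2},
$$
and the sum in the definition of $\Delta_f$ is asymptotic to the main term. In particular, for
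$xe^{50E}/Z\le h\le x$,
$$
\sum_{x<n\le x+h}f(n)=\frac{h\,e^{2\sqrt{\log x}}}{2\sqrt\pi\,(\log x)^{3/4}}
\left(1+O\Big(\frac1{\sqrt{\log x}}\Big)\right).
$$
\end{theorem}

We deduce both theorems from two propositions, for which we fix some notation. Let
$0<\delta\le1/16$ and $1/\log_2x\le\eta_0\le13/30$, and put
$$
B=\frac2\delta+1,\qquad\kappa=1+\frac{5\log_3x}{\log_2x},\qquad\xi=\eta_0\log_2x,
$$
so that $e^\xi=\LL^{\eta_0}$. Let
\begin{equation}\label{V}
V=\max\left(\LL^{2/3},\ \exp\Big(I(\xi)+C_1\Big(\log_3x+\frac{e^\xi}{\log_2x}\Big)\Big)\right),
\end{equation}
where $C_1$ is a large constant depending only on $\delta$. Let $T\ge e^{\sqrt\LL}$ be an
integer with $Q=qT\le x$. We consider the cells with $-T\le\ell<T$.

A cell is \emph{central} if $\chi=\chi_0$ and $|\ell|\le\LL$. Any other cell is
called \emph{$\eta$-bad} if it contains a point with $\sigma\ge1-\eta$ and
$|L(s,\chi)|>V$. Let $R(\eta)$ be the number of $\eta$-bad cells. It is a nondecreasing function of $\eta$.

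\begin{proposition}\label{count}
For a suitable $C_1$, the following holds.
\begin{enumerate}
\item In the central cells, $|L(s,\chi_0)|\le V$ whenever $\sigma\ge1-\eta_0$ and $|s-1|\ge\eta_0$.
\item $R(\eta)=0$ for $\eta\le\eta_0/B$.
\item For $\eta_0/B<\eta\le\eta_0$,
$$
R(\eta)\ll\LL^{B+3}Q^{\kappa\eta/\eta_0}+\LL N_q(1-\eta-\delta,2T).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
For $\sigma\ge2$ we have $|L(s,\chi)|\le\zeta(2)<V$, so we may assume that $\sigma\le2$.

At the points in part 1, the formula
$$
\zeta(s)=\sum_{n\le\LL}n^{-s}+\frac{\LL^{1-s}}{s-1}+O(|s|\LL^{-\sigma})
$$
gives $\zeta(s)\ll\LL^{\eta_0}/\eta_0\le e^\xi\log_2x$. Also
$\xi\le\log_3x+e^\xi/\log_2x$, since $\log v\le v$. Part 1 now follows from
$L(s,\chi_0)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$ and (\ref{divq}).

Next let $\eta_0/B\le\eta\le\eta_0$. Discard the cells for which $L(s,\chi)$ has a
zero with $\sigma\ge1-\eta-\delta$ and $|t-\ell|\le\LL$. Their number is
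$O(\LL N_q(1-\eta-\delta,2T))$. Lemma~\ref{approx} applies to every remaining
cell that is not central, and its sum runs over $p\le\LL^B$. We split this sum at
$$
y=\LL^{\eta_0/\eta}.
$$
Here $\LL\le y\le\LL^B$ and $\eta\log y=\xi$. By (\ref{small}), for $\sigma\ge1-\eta$ the primes $p\le y$
contribute, in absolute value, at most
$$
I(\xi)+O(\log_3x+e^\xi/\log_2x).
$$
Cover $(y,\LL^B]$ by $O(\log_2x)$ blocks $(P,2P]$ with $y\le P<\LL^B$, and put
$w=e^\xi/(\log_2x)^2$. If at some point each block contributes less than $w$ in absolute value,
then $|L(s,\chi)|\le V$ there, provided that $C_1$ is large enough. So each remaining $\eta$-bad cell
is counted by Lemma~\ref{large} for at least one block.

If $\eta=\eta_0/B$, there are no blocks. No cell has been discarded either, by
Lemma~\ref{qrh}, because $\eta+\delta\le1/66+1/16<1/8$. This proves part 2.

In general, the quantities in Lemma~\ref{large} satisfy
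$$
\frac{2\LL}{w^2}=2\LL^{1-2\eta_0}(\log_2x)^4\le\LL^{\kappa-2\eta_0},\qquad
j\le\frac{\log Q}{\log y}=\frac\eta{\eta_0}\cdot\frac{\log Q}{\log\LL}.
$$
Hence $(2\LL/w^2)^j\le Q^{\kappa\eta/\eta_0-2\eta}$. The factor $Q^{-2\eta}$ cancels the factor
$Q^{2\eta}$ in the lemma, and each block accounts for
$O(\LL^{B+2}Q^{\kappa\eta/\eta_0})$ cells. Summing over the blocks gives part 3.
\end{proof}

\begin{proposition}\label{contour}
Suppose in addition that $h\le x$, $T\ge e^{\sqrt\LL}x/h$ and
$$
\Theta:=Q^\kappa x^{-\eta_0}\le1 .
$$
Let $\mathcal N$ be the supremum of $N_q(1-\eta-\delta,2T)x^{-\eta}$ over $0<\eta\le\eta_0$. Then
$$
\Delta_g(x,h;q,a)\ll\frac h{\varphi(q)}\,\Phi(V)\,\LL^{B+4}
\left(\Theta^{1/B}+\mathcal N+e^{2\sqrt\LL}\frac{x}{hT}\right).
$$
\end{proposition}

\begin{proof}
{\em Smoothing.} Put $r=\lceil5\LL\rceil$, $\beta=e/T$, $b=\log x$ and
$b'=\log(x+h)$. Then $b'-b\asymp h/x$ and $r\beta\ll\LL/T=o(h/x)$. Let $K$ be the
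$r$-fold convolution of the uniform probability density on $[-\beta,\beta]$. Let $W_\pm$ be
the convolution of $K$ with the indicator function of $[b\mp r\beta,b'\pm r\beta]$.
The indicator function of $(b,b']$ lies between $W_-$ and $W_+$, and it differs from them
only within distance $2r\beta$ of $b$ and $b'$. As $g\ge0$, it suffices to prove the
estimate with the sum in $\Delta_g$ replaced by
$$
S=\sum_{n\equiv a\ (\mathrm{mod}\ q)}g(n)W(\log n),\qquad W=W_\pm .
$$
The entire function
$$
\widehat W(s)=\int_{-\infty}^\infty W(v)e^{sv}\,dv
=\left(\frac{\sinh\beta s}{\beta s}\right)^r\int_{b\mp r\beta}^{b'\pm r\beta}e^{sv}\,dv
$$
satisfies
\begin{equation}\label{What}
\widehat W(s)\ll hx^{\sigma-1}\min\big(1,(\beta|t|)^{-r}\big)\qquad(0\le\sigma\le2),
\end{equation}
because $|\sinh z/z|\le e^{|\mathrm{Re}\,z|}\min(1,1/|z|)$. By Mellin inversion,
$$
S=\frac1{\varphi(q)}\sum_\chi\frac{\bar\chi(a)}{2\pi i}\int_{2-i\infty}^{2+i\infty}F(s,\chi)\widehat W(s)\,ds .
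$$

{\em The contour.} Let $\mathcal G$ be the set of positive numbers of the form $\eta_0-i/\LL$,
$i=0,1,2,\dots$. Define the \emph{depth} $\eta(\chi,\ell)$ of a cell as the largest
$\eta\in\mathcal G$ for which the cell is not $\eta$-bad. It exists by part 2 of
Proposition~\ref{count}, since $\eta_0/B>1/\LL$. The central cells have depth $\eta_0$.

For each $\chi$, we replace the part $|t|\le T$ of the line of integration by the vertical segments
$\sigma=1-\eta(\chi,\ell)$, $\ell\le t\le\ell+1$. We join consecutive segments
horizontally, and return to the line $\sigma=2$ along $t=\pm T$. A joining segment belongs to the
deeper of the two adjacent cells, and it is absent if both are central. Hence $|L(s,\chi)|\le V$ on the whole new
contour, and $F(s,\chi)\ll\Phi(V)$ there by (\ref{Phi}).

By (\ref{What}), the parts with $|t|\ge T$ contribute, for all characters together,
$O(\Phi(V)hxQe^{-r})=O(\Phi(V)hx^{-3})$, which is admissible. The other parts contribute
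$$
\ll\Phi(V)\,h\sum_{(\chi,\ell)}x^{-\eta(\chi,\ell)} .
$$
There are at most $2Q$ cells, and a cell of depth $\eta<\eta_0$ is $(\eta+1/\LL)$-bad. Therefore
$$
\sum_{(\chi,\ell)}x^{-\eta(\chi,\ell)}\le2Qx^{-\eta_0}+e\sum_{\eta\in\mathcal G}R(\eta)x^{-\eta}.
$$
Only the terms with $\eta>\eta_0/B$ are nonzero, and for these
$$
Q^{\kappa\eta/\eta_0}x^{-\eta}=\Theta^{\eta/\eta_0}\le\Theta^{1/B}.
$$
As $|\mathcal G|\le\LL$, Proposition~\ref{count} shows that the sum over the cells is
$O(\LL^{B+4}(\Theta^{1/B}+\mathcal N))$.

{\em The main term.} The only singularity crossed is $s=1$ for $\chi=\chi_0$. The residue there is
$$
\int_{-\infty}^\infty W(v)e^vM_g(e^v;q)\,dv=\int_x^{x+h}M_g(u;q)\,du
+O\left(\frac{x\LL}{T}\,\Phi(V)e^{2\sqrt\LL}\right),
$$
by Lemma~\ref{mainterm} and $V\ge\LL^{2/3}$. Collecting the estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordered}]
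The bound on $k$ gives
\begin{equation}\label{thlow}
\th\ge\frac8\eps\cdot\frac{\log_3x}{\log_2x}.
\end{equation}
We apply Proposition~\ref{contour} with
$$
\delta=\frac\eps{256},\qquad\eta_0=\Big(1-\frac\eps4\Big)\th,\qquad
T=\left\lceil\frac xh\,x^{\eps\th/4}\right\rceil .
$$
Then $Q\le2x^{(1-3\eps/4)\th}$. Since $\kappa\to1$, we have
$\Theta\le x^{-\eps\th/3}$, and all the hypotheses hold. Also $x/(hT)\le x^{-\eps\th/4}$.

By Lemma~\ref{qrh}, $N_q(1-\eta-\delta,2T)$ vanishes unless $\eta\ge1/8-\delta\ge1/16$.
For such $\eta$, Lemma~\ref{density} and $Q\le2x^{(1-3\eps/4)/A}$ give
$$
N_q(1-\eta-\delta,2T)x^{-\eta}\ll x^{-3\eps\eta/4+2\delta}\le x^{-\eps/32}.
$$
Thus $\mathcal N\ll x^{-\eps/32}$.

By (\ref{thlow}), $e^\xi\ge(\log_2x)^6$, so (\ref{V}) gives
$\log(1+V)\ll e^\xi=\LL^{\eta_0}$. Using $\alpha\le1-\th$ and (\ref{thlow}) again, we get
$$
\log\Phi(V)\ll\LL^{\alpha+\eta_0}\le\LL^{1-\eps\th/4}\le\frac\LL{(\log_2x)^2}=o(\th\LL).
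$$
So $\Phi(V)=x^{o(\th)}$. The factors $\LL^{B+4}$, $e^{2\sqrt\LL}$ and $q/\varphi(q)$
are $x^{o(\th)}$ as well. The bound on $\Delta_g$ follows, with $c=\eps/(4B)$.

It remains to see that this error is small compared with the sum. The least prime $p$
not dividing $q$ is $O(\LL)$, so $p^k=x^{o(\th)}$. Every $n>x$ divisible by $p^{k-1}$
has $d_k(n)\ge m(n,k)\ge1$. Hence the sum is at least
$h/(qp^{k-1})-1=(h/q)x^{-o(\th)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unordered}]
Take $\delta=1/16$, so that $B=33$, and put
$$
\xi=\xi_0-(2C_1+3)\frac{\log_3x}{\log_2x},\qquad\eta_0=\frac\xi{\log_2x},\qquad
T=\left\lceil\frac xh\,e^E\right\rceil .
$$
On $[\xi,\xi_0]$ we have $I'\sim\log_2x$. Hence
$I(\xi)=\log_2x-(2C_1+3+o(1))\log_3x$. Since $e^\xi/\log_2x\sim\log_3x$, (\ref{V}) gives
$V\le\LL/(\log_2x)^2$, and $\Phi(V)=e^V=e^{o(E)}$. As $\eta_0\to0$,
Lemma~\ref{qrh} shows that $\mathcal N=0$. Next,
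$$
Q\le2Ze^{-49E},\qquad(\kappa-1)\log Z\sim5E,\qquad\eta_0\LL=\log Z-o(E).
$$
Therefore $\log\Theta\le-(44+o(1))E$ and $\Theta^{1/33}\le e^{-E}$.
Proposition~\ref{contour} now gives $\Delta_f\ll(h/q)e^{-E+o(E)}$.
The sum is at least $h/q-1$ because $f(n)\ge1$, so it is asymptotic to the main term.
The last assertion follows from Lemma~\ref{mainterm}.
\end{proof}

\section{The lower bound}

We show that the range in Theorem~\ref{ordered} is sharp whenever $\th=1-\alpha$, and
that the range in Theorem~\ref{unordered} is sharp apart from the constant $50$.

\begin{theorem}\label{sharp}
Let $x$ be large, let $h\le x$, and suppose that $q$ has no prime factor below $2\log x$
(for instance, $q=1$).
\begin{enumerate}
\item Let $\eps$, $k$, $\alpha$ and $g$ be as in Theorem~\ref{ordered}. If
$1\le h/q\le x^{1-(1+\eps)(1-\alpha)}$, there are $x'\in[x-1,2x]$ and $a$ coprime to $q$ such
that the sum in $\Delta_g(x',h;q,a)$ exceeds the absolute value of the main term by a factor of at least
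$x^{\eps(1-\alpha)/2}$.
\item There is an absolute constant $C_2$ such that if $1\le h/q\le xe^{-C_2E}/Z$, the
same holds for $g=f$ with the factor $e^{E/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We shall find an $n\le x$ with all prime factors below $2\LL$ and with
\begin{equation}\label{big}
d_k(n)\ge m(n,k)\ge x^{\alpha-o(1-\alpha)},\qquad\mbox{respectively}\qquad f(n)\ge\frac xZ\,e^{-O(E)}.
\end{equation}
None of the three functions decreases when $n$ is doubled, so we may then arrange that
$x<n\le2x$. Take $x'=n-1$ and $a=n$. The sum is at least $g(n)$. By
Lemma~\ref{mainterm}, the main term is at most $(h/q)x^{o(1-\alpha)}$ in absolute value in the first
case and $(h/q)e^{o(E)}$ in the second. So the theorem follows from (\ref{big}).

{\em The ordered case.} Let $n$ be the product of the first $\nu=\lfloor\LL/\log_2x\rfloor$
primes. By the Prime Number Theorem these primes are below $2\LL$, and
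$$
\log n=\nu(\log\nu+\log_2\nu-1+o(1))=\nu(\log_2x-1+o(1))<\LL .
$$
Put the $i$th prime into the $i$th factor for $i\le k$, and distribute the other primes freely. This gives
$m(n,k)\ge k^{\nu-k}\ge x^\alpha k^{-k-1}$. Since
$(k+1)\log k\ll\LL/(\log_2x)^7=o((1-\alpha)\LL)$, the first bound in (\ref{big}) holds.

{\em The unordered case.} The construction is that of Canfield, Erd\H os and Pomerance
\cite{CEP}; we need only keep track of the error. Put
$$
y=\frac\LL{(\log_2x)^2},\qquad u=\frac{e^{\xi_0}-1}{\xi_0},\qquad z=y^u,\qquad
r=\left\lfloor\frac\LL{\log z}\right\rfloor .
$$
Then $u\sim\log_2x$ and $r\sim\LL/(\log_2x)^2$. Let $\Psi(z,y)$ count the integers
up to $z$ with no prime factor above $y$, and let $\varrho$ be Dickman's function.
Hildebrand \cite{Hil} proved that $\Psi(z,y)=z\varrho(u)(1+O(\log(u+1)/\log y))$ in a range that includes
$\exp((\log_2z)^2)\le y\le z$, and our parameters lie in it. As $e^{\xi_0}=1+u\xi_0$, the asymptotic formula for
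$\varrho$ (see \cite[Chapter III.5]{Ten}) gives
$\log\varrho(u)=-u\xi_0+I(\xi_0)+O(\log u)$. Hence
$$
\log(\Psi(z,y)-1)=\Big(1-\frac{\xi_0}{\log y}\Big)\log z+\log_2x+O(\log_3x).
$$
Every multiset of $r$ such integers, all larger than $1$, is an unordered
factorization of an integer $n\le x$ with no prime factor above $y$. The number of these
multisets is at least $(\Psi(z,y)-1)^r/\LL^r$, since $r!\le\LL^r$. Its logarithm is therefore at least
$$
\Big(1-\frac{\xi_0}{\log y}\Big)r\log z-O(r\log_3x)=\LL-\log Z-O(E).
$$
There are at most $(2\LL)^{\pi(y)}=e^{o(E)}$ possible values of $n$. One of them satisfies
the second bound in (\ref{big}).
\end{proof}

\section{Historical remarks and further estimates}

For fixed $k$, the mean value of $d_k(n)$ is the Dirichlet--Piltz divisor problem, and the interest of
Theorem~\ref{ordered} lies in growing $k$. Karatsuba \cite{Kar} obtained an error
term uniform in $k$, of the shape $x^{1-ck^{-2/3}}(C\log x)^k$. For
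$k=(\log x)^\alpha$ it is useful only when $\alpha<3/5$, and then for intervals with
$\log(x/h)\ll(\log x)^{1-2\alpha/3}$. Ordered factorizations with a prescribed number of
factors were studied by Hwang \cite{Hwa}. For $f(n)$, Luca, Mukhopadhyay and
Srinivas \cite{LMS} proved a lower bound for the average over a short interval.

Under the Riemann Hypothesis one has Littlewood's bound
$\log\zeta(1-\eta+it)\ll(\log t)^{2\eta+o(1)}$. It allows a straight contour at depth about
$\eta_0/2$, and so leads to $h\ge x^{(1+\alpha)/2+\eps}$ for $d_k$ and to
$h\ge x/Z^{1/2-\eps}$ for $f$. The other half of each range comes from part 3 of
Proposition~\ref{count}.

The quantity $\xi_0$ has the expansion
$$
\xi_0=\log_3x+\log_4x+\frac{\log_4x-1}{\log_3x}+O\bigg(\Big(\frac{\log_4x}{\log_3x}\Big)^2\bigg).
$$
These are the terms found in \cite{CEP} for the maximal order of $f(n)$. Thus
Theorem~\ref{unordered} contains the upper bound of that paper.

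\medskip

The same argument bounds the error term in Oppenheim's formula by a power of $Z$.

\begin{proposition}
Uniformly for $0<h\le x$ we have $\Delta_f(x,h;1,1)\ll x/Z^{1/70}$. The exponent $1/70$
cannot be replaced by any number larger than $1$.
\end{proposition}

\begin{proof}
For $h\ge x/Z^{1/4}$, take $\delta$ and $\eta_0$ as in the proof of
Theorem~\ref{unordered}, and $T=\lceil Z^{1/2}\rceil$. Then
$\Theta=Z^{-1/2+o(1)}$, and Proposition~\ref{contour} gives
$\Delta_f\ll xZ^{-1/66+o(1)}$. For smaller $h$, the sum is at most the sum for
$h=x/Z^{1/4}$, and Lemma~\ref{mainterm} bounds both main terms by $xZ^{-1/4+o(1)}$.
The last claim follows from (\ref{big}) on taking $h=1$.
\end{proof}

We end with two questions that our method leaves open. First, for $\alpha<17/30$
Theorem~\ref{ordered} requires $h\ge x^{17/30+\eps}$, whereas the large values rule out only
$h\le x^{\alpha-\eps}$. We do not know the true threshold in this range.

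Second, the sum $m(n)=\sum_km(n,k)$ is dominated on average by $k\asymp\log x$ (see \cite{Hwa}),
just beyond the range of Theorem~\ref{ordered}. The lower bound of Klazar and Luca
\cite{KL} shows that Kalm\'ar's formula cannot hold in all intervals with
$x/h=\exp((\log x)^{1/\rho+\eps})$. Our results suggest that it does hold for
$x/h\le\exp((\log x)^{1/\rho-\eps})$, but we have not proved this.

\end{document}
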